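\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{Onsager Coefficients of 2D Quantum Wells at Arbitrary Strength of Electron-Electron Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Onsager coefficients of a 2D quantum well from the linearized Boltzmann equation with the full electron-electron collision integral. Once the thermal force is retained, the balance equations obey the Onsager relation at every density. For degenerate electrons and elastic scatterers we express all the coefficients through the thermal conductivity $\kappa$. We then obtain $\kappa$ beyond the leading logarithm, with a proved relative error $O(\ln^{-2}(\mu/T))$ that is uniform in disorder strength and magnetic field. For a clean well with contact interaction $V_0$ the result is $\kappa\simeq\pi^2\mu^2/[m^2V_0^2T\ln(2e^{\gamma_E}\mu/\pi T)]$. The usual balance-equation coefficients emerge when electron-electron collisions dominate, which high density alone does not ensure.
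\end{abstract}

\pacs{72.10.Bg, 72.20.Pa, 05.70.Ln}
\maketitle

In the balance equation theory of Lei and Ting \cite{LT}, electrons collide with one another so often that their distribution is a displaced Fermi function. Impurities and phonons enter through a frictional force and an energy-loss rate. The hydrodynamic version of the theory \cite{LCX} lets the density, drift velocity and temperature vary slowly in space, and so describes thermoelectric effects.

The Onsager relation \cite{Onsager} was tested in this theory for bulk material in Ref.~\cite{Wu3D}, and for quantum wells by Wu, Cui, Sun and Wu \cite{WCSW}. They reduced it to a condition $I=1$ on a ratio of collision integrals and found numerically that $I$ approaches unity at high density. They linked this to strong electron-electron scattering. However, $I$ does not contain that scattering, so the test cannot show whether the coefficients are correct. For this one must solve the kinetic equation. The symmetry of its solution is classical \cite{Kohler}. The difficulty is to find the values of the coefficients.

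Several partial solutions are known. The crossover from impurity-dominated to hydrodynamic transport was studied in Ref.~\cite{LDS}. The thermal conductivity of a clean 2D gas was found to leading logarithmic accuracy in Ref.~\cite{LM}, by the method of Refs.~\cite{BS}. Following Bennett and Rice \cite{BR}, Lee \emph{et al.} \cite{Lee} added a constant elastic rate at the same accuracy. For an energy-dependent elastic rate, which is what makes the thermopower nontrivial, they used a single electron-electron relaxation time, also in a magnetic field \cite{LeeB}. Exact solutions exist as well for the conductivity of non-Galilean-invariant bands \cite{KYM}. Very recently Boeve and Hofmann \cite{BH} obtained the nonlogarithmic part of the 2D collision matrix by asymptotic matching, and it has been applied to the thermopower in a two-moment truncation \cite{Hofmann}. They name the calculation of transport coefficients to this accuracy as a next step.

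In this letter we take that step for the whole Onsager matrix. We keep the full electron-electron collision integral, an energy-dependent elastic rate and a magnetic field, make no truncation in energy, and prove uniform error bounds. The new results are Eqs.~(\ref{Pi}), (\ref{rho}), (\ref{main}) and (\ref{clean}).

We set $\hbar=k_B=m=1$ and keep the lowest subband, $\ve=k^2/2$. Put $\zeta=\mu/T$, $x=(\ve-\mu)/T$ and $g=1/[2\cosh(x/2)]$, so that $g^2=f(1-f)$ for the Fermi function $f$. Let $n$ and $u$ be the particle and energy densities, and $h=2u/n$. The scatterers are isotropic and the phonons are in equilibrium. Small uniform gradients of $T$ and of the electrochemical potential $\tilde\mu$ then produce $\delta f=g^2\,{\bf k}\cdot\boldsymbol\vp(\ve)/T$. We write planar vectors as complex numbers and use the bilinear form
\begin{equation}
(\vp,\chi)=\frac1\pi\int_{-\zeta}^\infty \ve\,g^2\vp\chi\,dx .
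\end{equation}
Then $(1,1)=n$, and $\psi=\ve-h$ satisfies $(1,\psi)=0$. The particle and heat fluxes are $J=(1,\vp)$ and $J_Q=(\ve-\mu,\vp)$. With a signed cyclotron frequency $\omega_c$, the linearized Boltzmann equation states that for every $\chi$
\begin{equation}\label{BE}
\cK(\vp,\chi)\equiv\cC(\vp,\chi)+\cD(\vp,\chi)+i\omega_c(\vp,\chi)=(F_1+\psi F_2,\chi),
\end{equation}
where $F_1=-\nabla\tilde\mu-(h-\mu)\nabla T/T$ and $F_2=-\nabla T/T$.

The form $\cC$ describes impurities and phonons, and is real, symmetric and positive. We write $\cC(1,\chi)=(\nu,\chi)$ and assume that the momentum relaxation rate $\nu(\ve)$ is polynomially bounded. The resistivity of the balance equation theory is $\rho_0=\cC(1,1)/n^2e^2$. The form $\cD$ describes electron-electron collisions $12\to34$:
\begin{equation}\label{Ddef}
\cD(\vp,\vp)=\frac1{2T}\int\frac{d^2k_1d^2k_2d^2k_3}{(2\pi)^5}\,W\,G\,
\delta(\ve_1+\ve_2-\ve_3-\ve_4)\,[\Delta(k_x\vp)]^2 .
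\end{equation}
Here $G=g_1g_2g_3g_4$, and $\Delta$ denotes the initial minus the final value. With exchange included, $W=V(q)^2+V(q')^2-V(q)V(q')$, where ${\bf q}={\bf k}_3-{\bf k}_1$ and ${\bf q}'={\bf k}_4-{\bf k}_1$. Momentum conservation gives $\cD(1,\chi)=0$.

Let $V_0=V(0)$ and $k_F=\sqrt{2\pi n}$. We assume that $W/V_0^2$, as a function of $q/k_F$ and $q'/k_F$, is bounded, Lipschitz, and at least $c(1+q/k_F+q'/k_F)^{-N}$. This covers the contact interaction and the statically screened Coulomb interaction in a well. Below, $c>0$, $N$ and the constants in $O$ and $\lesssim$ may change from line to line. For large $\zeta$ they depend only on these bounds and on similar bounds for $\nu$ stated later.

We first put Eq.~(\ref{Ddef}) in a form that can be estimated at all energies. Energy conservation reads ${\bf q}\cdot{\bf q}'=0$, so the four momenta are the corners of a rectangle. In axes along its sides,
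\[
{\bf k}_1=(a,b),\quad{\bf k}_2=(a',b'),\quad{\bf k}_3=(a',b),\quad{\bf k}_4=(a,b').
\]
The measure, including the delta function, is $da\,da'db\,db'd\vartheta$, where $0\le\vartheta<\pi$ is the orientation of the axes. The second component of $\Delta({\bf k}\vp)$ is $Pb+Qb'$, with
\[
P=\vp_1-\vp_3,\qquad Q=\vp_2-\vp_4 .
\]
By the symmetry $3\leftrightarrow4$ the first component contributes equally.

Put $\omega=\ve_3-\ve_1=Ty$, $\omega'=\ve_4-\ve_1$ and $\bar\ve=(\ve_1+\ve_2)/2$. Write $a^2,a'^2=A\mp\omega$ and $b^2,b'^2=B\mp\omega'$, where $A+B=2\bar\ve$. For each choice of the four signs, $da\,da'db\,db'=T^3d^3x\,dA/(2|aa'bb'|)$ with $d^3x=dx_1dx_3dx_4$. Hence, exactly,
\begin{align}
\cD(\vp,\vp)&=\frac{T^2}{32\pi^4}\int_{x_i>-\zeta}d^3x\;G\,\cM(P,Q),\label{DM}\\
\cM&=\sum_{\sigma,\sigma'=\pm}\int_{|\omega|}^{2\bar\ve-|\omega'|}dA\;
W\,\frac{(P|b|+\sigma'Q|b'|)^2}{|aa'bb'|},\label{M}
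\end{align}
where $W$ is taken at $q=\big||a|-\sigma|a'|\big|$ and $q'=\big||b|-\sigma'|b'|\big|$.

Let $\ve_{\min}$ and $\ve_{\max}$ be the extreme values of the four energies. Let $W_{\min}$ and $W_{\max}$ be the extreme values of $W$ in Eq.~(\ref{M}). When $W$ is replaced by either one, the sum over $\sigma'$ removes the term $PQ$. The range of $A$ has length $2\ve_{\min}$, and $(A+|\omega|)+(B+|\omega'|)=2\ve_{\max}$. Using $B-|\omega'|\le b^2,b'^2\le B+|\omega'|$, we get for real $P,Q$
\begin{equation}\label{global}
4\pi W_{\min}\frac{\ve_{\min}}{\ve_{\max}}\le\frac{\cM}{P^2+Q^2}
\le4\pi W_{\max}\sqrt{\frac{\ve_{\max}}{|\omega|}} .
\end{equation}

For $\zeta>2$, keep only the collisions with $-1<x_3<0<x_2<1$ in Eq.~(\ref{DM}). For these $G\ge cg_1^2$, and the lower bound in Eq.~(\ref{global}) is at least $cV_0^2(\ve_1/\mu)(1+|x_1|)^{-N}$. By Jensen's inequality, $\cD$ therefore controls $\chi-\langle\chi\rangle$ in the corresponding weighted norm, where $\langle\chi\rangle$ is the mean over $-1<x<0$. If $(1,\chi)=0$, then $\langle\chi\rangle=-(1,\chi-\langle\chi\rangle)/n$ is controlled too, by the Schwarz inequality. Thus
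\begin{equation}\label{poincare}
\cD(\chi,\chi^*)\ge\frac{cV_0^2T^2}{n}\big((1+|x|)^{-N}\chi,\chi^*\big)
\qquad\text{if }(1,\chi)=0 .
\end{equation}
At any other density we move the two intervals into the band and obtain the same inequality, with $c$ depending on $\zeta$.

The Onsager coefficients are defined by $J=L^{11}X_1+L^{12}X_2$ and $J_Q=L^{21}X_1+L^{22}X_2$, with $X_1=-\nabla\tilde\mu/T$ and $X_2=\nabla(1/T)$. To find them we make the standard elimination of everything except the drift. On the subspace $(1,\chi)=0$ use the norm
\[
\|\chi\|_\cK^2=(\cC+\cD)(\chi,\chi^*)+|\omega_c|(\chi,\chi^*).
\]
The form $\cK$ is bounded in this norm, and $|\cK(\chi,\chi^*)|\ge\|\chi\|_\cK^2/\sqrt2$. By Eq.~(\ref{poincare}) and the Lax--Milgram lemma, each polynomially bounded $s(\ve)$ determines a unique $\chi_s$ in the subspace with $\cK(\chi_s,\chi)=(s,\chi)$ for all $\chi$ in it. The solution of Eq.~(\ref{BE}) is $\vp=v+F_2\chi_\psi-v\chi_\nu$, with $J=nv$.

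Since $\cK$ is symmetric,
\[
\theta\equiv(\nu,\chi_\psi)=\cK(\chi_\nu,\chi_\psi)=(\psi,\chi_\nu).
\]
The momentum balance, which is Eq.~(\ref{BE}) with $\chi=1$, and the heat flux become
\begin{equation}\label{balance}
-\nabla\tilde\mu=e^2\rho J+\Pi\,\nabla T/T,\qquad J_Q=\Pi J-\kappa\nabla T,
\end{equation}
where
\begin{equation}\label{coeff}
\rho=\rho_0+\frac{i\omega_c}{ne^2}-\frac{(\nu,\chi_\nu)}{n^2e^2},\qquad
\Pi=h-\mu-\frac\theta n,\qquad\kappa=\frac{(\psi,\chi_\psi)}T .
\end{equation}
At every density, temperature and interaction strength we therefore have
\begin{equation}\label{Lij}
L^{11}=\frac{T}{\rho e^2},\qquad L^{12}=L^{21}=\Pi L^{11},\qquad L^{22}=\Pi^2L^{11}+T^2\kappa .
\end{equation}
Field reversal and transposition of an isotropic tensor both act as complex conjugation, so this includes Casimir's form of the relation.

By Eq.~(\ref{poincare}), the quantities $\kappa$, $(\nu,\chi_\nu)$ and the thermal force $\theta$ are $O(V_0^{-2})$ as $V_0\to\infty$. The coefficients $L^{11}$ and $L^{12}$ of Ref.~\cite{WCSW} are thus correct in this limit at any density, and the mismatch found there lies in $L^{21}$. That work sets $\vp=v$ and imposes Eq.~(\ref{BE}) for both $\chi=1$ and $\chi=\ve$. The two equations agree only if
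\begin{equation}\label{I}
I\equiv\frac{\cC(1,\ve)}{h\,\cC(1,1)}=1+\frac{(\nu,\psi)}{h(\nu,1)}
\end{equation}
equals unity. The omitted term $\cD(\vp-v,\ve)$ stays finite as $V_0\to\infty$, and it removes this condition.

From now on the electrons are degenerate and the scatterers are elastic, so that $\cC(\vp,\chi)=(\nu\vp,\chi)$. We do not distinguish $\pi n$ from $\mu$, since their ratio is $1+O(e^{-\zeta})$. Put $\nu_F=\nu(\mu)$. We assume that $\nu/\nu_F$, as a function of $\ve/\mu$, is bounded, of class $C^2$ near $1$, and at least $c(1+\ve/\mu)^{-N}$. Define
\[
\beta=-\frac{\mu\,\nu'(\mu)}{\nu_F},\qquad\cL=\frac{3\nu_F\kappa}{\pi^2nT},
\]
so that $\cL$ is $\kappa$ in units of its zero-field Wiedemann--Franz value. Then $\cL$ fixes the other coefficients:
\begin{align}
\Pi&=h-\mu+\frac{\pi^2T^2}{3\mu}\Big[\beta\cL+O(|\cL|^{1/2}/\zeta)\Big],\label{Pi}\\
\rho&=\rho_0+\frac{i\omega_c}{ne^2}-\frac{\nu_F}{ne^2}\,\frac{\pi^2}{3\zeta^2}\Big[\beta^2\cL+O(1/\zeta)\Big].\label{rho}
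\end{align}

To prove this, write $\nu=\nu_F+\nu'(\ve-\mu)+r$ with $\nu'=\nu'(\mu)$. Then $|r|\lesssim\nu_Fx^2/\zeta^2$, and $(r,r/\nu)\lesssim n\nu_F/\zeta^4$. Constants drop out of $\chi_s$, so $\chi_\nu=\nu'\chi_\psi+\chi_r$ and
\[
\theta=\nu'T\kappa+(r,\chi_\psi),\qquad
(\nu,\chi_\nu)=\nu'^2T\kappa+2\nu'(r,\chi_\psi)+(r,\chi_r).
\]
For any real $s$ we have $(\nu\chi_s,\chi_s^*)\le{\rm Re}\,\cK(\chi_s,\chi_s^*)={\rm Re}\,(s,\chi_s)$. The Schwarz inequality now gives
\[
|(r,\chi_\psi)|^2\le(r,r/\nu)\,T|\kappa|,\qquad|(r,\chi_r)|\le(r,r/\nu),\qquad T|\kappa|\le(\psi,\psi/\nu).
\]
The last bound means $|\cL|\lesssim1$, and Eqs.~(\ref{Pi}) and (\ref{rho}) follow. We used only that $\cD$ is real, symmetric, nonnegative and momentum conserving. These two relations therefore hold, with the same error constants, for every such collision integral, including dynamically screened ones.

It remains to calculate $\kappa$. With $\gamma_E$ Euler's constant, put
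\begin{equation}
y_0=2\pi e^{-\gamma_E},\qquad\Lambda=\ln\frac{4\mu}{y_0T},\qquad\ell_\pm=w_\pm\Lambda+c_\pm ,
\end{equation}
where $w_+=W(0,0)$, $w_-=W(0,2k_F)$, and
\begin{align}
c_+&=\int_0^1\frac{ds}{2s}\big[W(2k_F\sqrt s,0)-w_+\big],\\
c_-&=\int_0^1\frac{ds}{2s}\big[W(0,2k_F\sqrt{1-s})+W(2k_F\sqrt s,2k_F\sqrt{1-s})-2w_-\big].
\end{align}
We say that a collision lies in the shell if all $|x_i|\le R=\Lambda^2$. In the shell,
\begin{equation}\label{shell}
\cM=2\sum_\pm\Big[\ell_\pm-w_\pm\ln\frac{|y|}{y_0}\Big](P\pm Q)^2
+O\Big(V_0^2\zeta^{-1/5}\big(1+\big|\ln|y|\big|\big)\Big)(P^2+Q^2).
\end{equation}
The main term corresponds to the first angular harmonic in Ref.~\cite{BH}. We need the uniform remainder, so we derive it.

Take $k_F=V_0=1$. Then $|\omega|$, $|\omega'|$ and $|2\bar\ve-1|$ are at most $d=O(R/\zeta)$. Split the integral (\ref{M}) at $A=\sqrt d$ and $A=1-\sqrt d$.

For $A<\sqrt d$ we have $W=w_{\sigma'}+O(d^{1/4})$ and $|b|,|b'|=1+O(\sqrt d)$. Also $\int dA/|aa'|=\ln(2\sqrt d/|\omega|)+O(d)$.

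In the middle range, $|a|$ and $|a'|$ equal $\sqrt A$, and $|b|$ and $|b'|$ equal $\sqrt{1-A}$, up to factors $1+O(\sqrt d)$. Thus $q$ is $0$ or $2\sqrt A$, and $q'$ is $0$ or $2\sqrt{1-A}$, up to $O(\sqrt d)$. The coefficient of $(P+\sigma'Q)^2$ from this range is $2w_{\sigma'}\ln(1/\sqrt d)+2c_{\sigma'}+O(d^{1/4})$.

For $A>1-\sqrt d$ the integrand is $\lesssim[(B+|\omega'|)/(B-|\omega'|)]^{1/2}(P^2+Q^2)$, and its integral is $O(\sqrt d)(P^2+Q^2)$. Adding the three parts gives Eq.~(\ref{shell}).

Let $\cD_0$ and $\cD_1$ be the forms obtained by inserting in Eq.~(\ref{DM}) the terms $\ell_\pm$ and the terms $-w_\pm\ln(|y|/y_0)$ of Eq.~(\ref{shell}), and integrating over all real $x_i$. To evaluate $\cD_0$ we use the standard integrals
\[
\int g(x)g(x+y)\,dx=\frac{k(y)}2,\quad k(y)=\frac y{\sinh(y/2)},\qquad
\int G\,dx_3dx_4=\frac{\pi^2+x_1^2}2\,g_1^2 ,
\]
and the symmetry of $G$ under permutations of $x_1,x_2,-x_3,-x_4$. Define
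\begin{equation}
H_\lambda p=(1+x^2/\pi^2)\,p-\lambda\pi^{-2}\,k*p ,
\end{equation}
where $*$ denotes convolution. For odd $\vp$, expanding the square shows that $\int G(P\pm Q)^2d^3x=2\pi^2\int g\vp\,H_\lambda(g\vp)\,dx$, with $\lambda=3$ for the upper sign and $\lambda=-1$ for the lower. Odd and even functions do not mix. Hence for odd $\vp$ and any $\chi$,
\begin{equation}\label{D0}
\cD_0(\vp,\chi)=n\gamma\int g\chi\,H_\lambda(g\vp)\,dx,\qquad
\gamma=\frac{T^2(\ell_++\ell_-)}{8\pi^2n},\quad
\lambda=\frac{3\ell_+-\ell_-}{\ell_++\ell_-}.
\end{equation}
On odd functions $H_3\ge0$. Also $H_{-1}\ge1$, because $k$ has a positive Fourier transform. Consequently $H_\lambda\ge\ell_-/(\ell_++\ell_-)\ge c$ on odd functions.

Let $Z=(\nu_F+i\omega_c)/\gamma$, and let $\vp_0$ be the odd solution of
\begin{equation}\label{AK}
(Z+H_\lambda)(g\vp_0)=xg,\qquad\Phi\equiv\frac3{\pi^2}\int xg^2\vp_0\,dx .
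\end{equation}
This is the equation solved in Refs.~\cite{BS,BR}. In our notation, with $\alpha=\sqrt{1+Z}$, Eq.~(35) of Ref.~\cite{Lee} reads
\begin{equation}\label{series}
\Phi=\frac32\sum_{j\ge0}\frac{2j+\alpha+\frac32}{(2j+\alpha+1)(2j+\alpha+2)-2\lambda}\,
\frac{\Gamma(j+\frac32)\,\Gamma(j+\alpha+\frac32)\,\Gamma(j+\frac{\alpha+1}2)^2}
{j!\;\Gamma(j+\alpha+1)\,\Gamma(j+\frac\alpha2+2)^2}.
\end{equation}
The terms are $O(j^{-3})$, so this formula extends analytically from $Z>0$ to ${\rm Re}\,Z\ge0$. The function $\vp_0$ is also known as an explicit series \cite{Lee}.

Our main result is that as $\mu/T\to\infty$, uniformly in $\nu_F\ge0$, $\omega_c$ and $V_0>0$,
\begin{equation}\label{main}
\kappa=\frac{\pi^2nT}{3\gamma}\Big[\Phi+\frac{\Psi}{\ell_++\ell_-}\Big]\big[1+O(\Lambda^{-2})\big],
\end{equation}
where
\begin{equation}\label{Psi}
\Psi=\frac3{2\pi^4}\int_{\mathbb R^3}d^3x\;G\,\ln\frac{|y|}{y_0}\,\sum_\pm w_\pm(P_0\pm Q_0)^2
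\end{equation}
and $P_0,Q_0$ are formed from $\vp_0$. The leading-logarithm theory omits $c_\pm$ and $\Psi$, and in general has a relative error of order $1/\Lambda$.

We prove Eq.~(\ref{main}) by using $\vp_0$ as a trial function. With $z=1+|Z|$, we first show that
\begin{equation}\label{phi0}
|\vp_0(x)|\lesssim e^{|x|/4}/z,\qquad|\Phi|\ge c/z .
\end{equation}
Let $p=g\vp_0$. Since $H_\lambda\ge c$, we have $\|p\|_2\lesssim1$. Multiply Eq.~(\ref{AK}) by $E(x)=\min(e^{|x|/4},E_0)$, where $E_0\ge1$ is arbitrary. Because $E(x)\le e^{|x-x'|/4}E(x')$, both the $L^2$ and the $L^\infty$ norm of $E\,(k*p)$ are $\lesssim\|Ep\|_2$. Moreover $|1+Z+x^2/\pi^2|\ge c(z+x^2)$. Therefore
\[
\|(1+x^2)Ep\|_2\lesssim1+\|Ep\|_2 .
\]
The part of the last term that comes from large $|x|$ is absorbed on the left, so $\|Ep\|_2\lesssim1$ uniformly in $E_0$. The $L^\infty$ bound then gives $|p|\lesssim e^{-|x|/4}/z$, which is the first claim.

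By the spectral theorem, $\Phi$ is the average of $1/(Z+\xi)$ over a probability distribution of $\xi\ge c$ with bounded mean. These numbers all lie in one quadrant of the complex plane. So $\sqrt2|\Phi|$ is at least the average of $1/(|Z|+\xi)$, and Jensen's inequality gives the second claim.

Next we rescale. A hat on a form means division by $n\gamma$. Put $[\vp,\chi]=(\vp,\chi)/n$, $\hat\psi=\psi/T=x+O(1/\zeta)$, $\hat\chi=\gamma\chi_\psi/T$ and $\|\chi\|^2=\|\chi\|_\cK^2/n\gamma$. Then $\kappa=(nT/\gamma)[\hat\psi,\hat\chi]$. Since $n\gamma$ is of order $V_0^2T^2\Lambda$, Eq.~(\ref{poincare}) and the lower bound on $\nu$ give, for $(1,\chi)=0$,
\begin{equation}\label{coercive}
z\,\big[(1+|x|)^{-N}\chi,\chi^*\big]\lesssim\Lambda\|\chi\|^2 .
\end{equation}

The trial function is $t=\vp_0-[1,\vp_0]$. Since $\vp_0$ is odd, $[1,\vp_0]=O(1/\zeta z)$. For $(1,\chi)=0$ define the residual $\cR(\chi)=[\hat\psi,\chi]-\hat\cK(t,\chi)$. Let $\chi_R$ equal $\chi$ for $|x|\le R$ and zero elsewhere. Subtracting Eq.~(\ref{AK}), tested with $g\chi_R$, we find
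\begin{equation}\label{res}
\cR(\chi)=[\eta,\chi]-\big\{\hat\cD(\vp_0,\chi)-\hat\cD_0(\vp_0,\chi_R)\big\},
\end{equation}
where
\[
\eta=\hat\psi-\frac{\nu+i\omega_c}{\gamma}\,t-\frac{\pi n}{\ve}\,(x-Z\vp_0)\,{\bf 1}_{|x|\le R}.
\]
By Eq.~(\ref{phi0}), $|\eta|\lesssim\zeta^{-1}(1+|x|)e^{|x|/4}$ for $|x|\le R$, and $|\eta|\lesssim e^{|x|/4}$ elsewhere. Equation~(\ref{coercive}) then gives $|[\eta,\chi]|\lesssim\zeta^{-1}(\Lambda/z)^{1/2}\|\chi\|$.

Consider the collisions outside the shell, for which $X=\max|x_i|>R$. Energy conservation gives $\sum|x_i|\ge2X$, and so $G\le e^{-X}$. Also $|P_0|^2+|Q_0|^2\lesssim e^{X/2}/z^2$. With the upper bound in Eq.~(\ref{global}), these collisions contribute $O(\zeta^{-j}/z^2)$, for every $j$, to each of $\hat\cD$, $\hat\cD_0$ and $\hat\cD_1$ evaluated on $\vp_0$. On the other hand $\hat\cD(\chi,\chi^*)\le\|\chi\|^2$, and by Eq.~(\ref{coercive})
\[
\hat\cD_0(\chi_R,\chi_R^*)\lesssim\int(1+x^2)g^2|\chi_R|^2dx\lesssim\Lambda^N\|\chi\|^2 .
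\]
By the Schwarz inequality, their contribution to Eq.~(\ref{res}) is $O(\zeta^{-j}/z)\|\chi\|$ for every $j$.

Inside the shell $\chi_R=\chi$. By Eq.~(\ref{shell}), the kernels of $\cD$ and $\cD_0$ differ there by $O(V_0^2(1+|\ln|y||))$. Since $|y|\le2\Lambda^2$, the same equation gives $\cM\ge cV_0^2\Lambda(P^2+Q^2)$. The contribution of the shell is therefore
\begin{equation}\label{inshell}
\lesssim\frac1\Lambda\Big(\int G\,\big(1+\big|\ln|y|\big|\big)^2\big(|P_0|^2+|Q_0|^2\big)\,d^3x\Big)^{1/2}\|\chi\|
\lesssim\frac{\|\chi\|}{\Lambda z}.
\end{equation}
Altogether, $|\cR(\chi)|\lesssim\Lambda^{-1}z^{-1/2}\|\chi\|$.

The error $\delta=\hat\chi-t$ satisfies $\hat\cK(\delta,\chi)=\cR(\chi)$. Taking $\chi=\delta^*$ gives $\|\delta\|\lesssim\Lambda^{-1}z^{-1/2}$. By symmetry of $\cK$,
\begin{equation}\label{var}
[\hat\psi,\hat\chi]=2[\hat\psi,t]-\hat\cK(t,t)+\hat\cK(\delta,\delta),
\end{equation}
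and the last term is $O(1/\Lambda^2z)$. By Eqs.~(\ref{shell}), (\ref{AK}) and (\ref{phi0}), and the estimate outside the shell, the first two terms add up to
\[
\frac{\pi^2}3\Phi-\hat\cD_1(\vp_0,\vp_0)+O(\zeta^{-1/5}/z).
\]
Here $-\hat\cD_1(\vp_0,\vp_0)=\pi^2\Psi/[3(\ell_++\ell_-)]=O(1/\Lambda z^2)$. Since $|\Phi|\ge c/z$, Eq.~(\ref{main}) is proved.

For a contact interaction with $\nu_F=\omega_c=0$ everything can be evaluated in closed form. In this case $w_\pm=V_0^2$, $c_\pm=0$ and $\lambda=1$. The standard integrals above give $H_1g=0$. Differentiating this identity in $x$ gives $H_1g'=-2xg/\pi^2$, whence
\[
\vp_0=\frac{\pi^2}4\tanh\frac x2,\qquad\Phi=\frac34 .
\]

Now $P_0\propto g_1g_3\sinh(y/2)$, and $\Psi$ is proportional to the mean of $\ln(|y|/y_0)$ under the weight $G(P_0^2+Q_0^2)$. Put $\tau=|y|/2$ and $C=\cosh\tau$. Then $2g_1g_3=1/[\cosh(x_1+y/2)+C]$, and
\[
S(C)\equiv\int\frac{dx}{\cosh x+C}=\frac{2\tau}{\sinh\tau}.
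\]
The weight of $\tau$ is thus proportional to $\tau\sinh\tau\;S''(C)$. Two integrations by parts give, for $s>1$,
\[
\int_0^\infty\tau^{1+s}\sinh\tau\,S''\,d\tau=(s^2-1)\int_0^\infty\frac{\tau^s\,d\tau}{\sinh^2\tau}
=(s^2-1)\,2^{1-s}\,\Gamma(s+1)\,\zeta_R(s),
\]
where $\zeta_R$ is the Riemann zeta function. By analytic continuation this also holds near $s=0$, where it equals $1$. The moments are therefore
\begin{equation}\label{mellin}
\langle|y|^s\rangle=2(s^2-1)\,\Gamma(s+1)\,\zeta_R(s).
\end{equation}
Differentiating at $s=0$ gives $\langle\ln|y|\rangle=\ln2\pi-\gamma_E=\ln y_0$. So $\Psi=0$, which explains our choice of $y_0$. With the mass restored,
\begin{equation}\label{clean}
\kappa=\frac{\pi^2\mu^2}{m^2V_0^2\,T\,\ln\!\big(2e^{\gamma_E}\mu/\pi T\big)}\,\big[1+O(\Lambda^{-2})\big].
\end{equation}

Here the remainder can be bounded explicitly. All forms are real, so the last term of Eq.~(\ref{var}) is nonnegative and equals the squared norm of $\cR$. In the shell, the kernel of $\cD$ is at least $1-o(1)$ times that of $\cD_0$, and the kernel of $\cD_1$ is $-\Lambda^{-1}\ln(|y|/y_0)$ times that of $\cD_0$. The Schwarz step (\ref{inshell}) then bounds the relative error by $[{\rm Var}\ln|y|+o(1)]/\Lambda^2$. From Eq.~(\ref{mellin}),
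\[
{\rm Var}\ln|y|=\frac{\pi^2}6-2-2\zeta_R''(0)-\ln^22\pi\approx0.28 .
\]
For comparison, the two-moment rate in Eq.~(11) of Ref.~\cite{Hofmann} gives $5/6$ of the prefactor in Eq.~(\ref{clean}). It also gives the constant $-0.056$ next to $\ln(\mu/T)$, in place of $\ln(2e^{\gamma_E}/\pi)\approx0.126$.

We can now return to the question raised in Ref.~\cite{WCSW}. Up to exponentially small terms, $h-\mu=\pi^2T^2/3\mu$. Equations~(\ref{Lij}), (\ref{Pi}) and (\ref{main}) then give
\begin{equation}\label{final}
L^{12}=L^{21}=\frac{\pi^2T^2}{3\mu}\,L^{11}
\Big\{1+\beta\,\frac{\nu_F}\gamma\Big[\Phi+\frac\Psi{\ell_++\ell_-}\Big]+O(\Lambda^{-2})\Big\}.
\end{equation}
At zero field, $\nu_F\Phi/\gamma$ rises from $0$ to $1$ as $\nu_F/\gamma$ grows. The braces thus pass from the balance-equation value $1$ to the Mott value $1+\beta$. For fixed $\beta\ne0$, the balance-equation value is asymptotically correct if and only if $\nu_F/\gamma\to0$. In contrast, Eq.~(\ref{I}) gives $I=1-\pi^2\beta/3\zeta^2+O(\zeta^{-3})$ for every interaction strength, including zero. This accounts for the approach of $I$ to unity for impurity scattering. It also shows that the approach does not validate the coefficients: for $\beta=3/2$ and $\nu_F\gg\gamma$, the true $L^{12}$ is $5/2$ times the balance-equation value although $I\to1$.

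All of these statements concern the Boltzmann equation for one parabolic subband. Inelastic phonon scattering is covered by Eqs.~(\ref{balance})--(\ref{Lij}), but not by the degenerate formulas. Equation~(\ref{main}) assumes a static interaction with fixed bounds on its shape, so for the screened Coulomb potential it describes the limit $T\to0$ at fixed density. Within these conditions it gives, together with Eqs.~(\ref{Pi}) and (\ref{rho}), the complete Onsager matrix from the impurity-dominated regime to the hydrodynamic one.

\begin{thebibliography}{99}
\bibitem{LT} X. L. Lei and C. S. Ting, Phys. Rev. B \textbf{32}, 1112 (1985).
\bibitem{LCX} X. L. Lei, J. Cai, and L. M. Xie, Phys. Rev. B \textbf{38}, 1529 (1988).
\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{37}, 405 (1931); H. B. G. Casimir, Rev. Mod. Phys. \textbf{17}, 343 (1945).
\bibitem{Wu3D} M. W. Wu \emph{et al.}, arXiv:cond-mat/9601058.
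\bibitem{WCSW} M. W. Wu, H. L. Cui, W. Sun, and S. Y. Wu, arXiv:cond-mat/9607122.
\bibitem{Kohler} M. Kohler, Z. Phys. \textbf{124}, 772 (1948); J. M. Ziman, \emph{Electrons and Phonons} (Oxford University Press, 1960).
\bibitem{LDS} A. Lucas and S. Das Sarma, Phys. Rev. B \textbf{97}, 245128 (2018).
\bibitem{LM} A. O. Lyakhov and E. G. Mishchenko, Phys. Rev. B \textbf{67}, 041304 (2003).
\bibitem{BS} G. A. Brooker and J. Sykes, Phys. Rev. Lett. \textbf{21}, 279 (1968); H. H\o jgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A \textbf{27}, 532 (1968).
\bibitem{BR} A. J. Bennett and M. J. Rice, Phys. Rev. \textbf{185}, 968 (1969).
\bibitem{Lee} W.-R. Lee, A. M. Finkel'stein, K. Michaeli, and G. Schwiete, arXiv:1910.07642.
\bibitem{LeeB} W.-R. Lee \emph{et al.}, arXiv:2011.04808.
\bibitem{KYM} T. Kiliptari, V. I. Yudson, and D. L. Maslov, arXiv:2605.21774.
\bibitem{BH} S. Boeve and J. Hofmann, arXiv:2611.27980.
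\bibitem{Hofmann} J. Hofmann, arXiv:2611.27981.
\end{thebibliography}

\end{document}
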